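\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\NL}{\mathrm{NL}}

\title[Half-wave blow-up without computer assistance]{Negative-energy blow-up for the mass-critical half-wave equation without computer assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Park on the half-wave equation
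\[
 i\partial_tu=|D|u-|u|^2u
\]
on the line. Even solutions with negative energy and mass close to that of the ground state $Q$ blow up at a finite time $T$, and
\[
 \norm{u(t)}_{\dot H^{1/2}}\lesssim\frac{|\log(T-t)|^{1/4}}{\sqrt{T-t}}\qquad\text{as }t\uparrow T.
\]
The original proof rests on a coercivity estimate certified by large interval-arithmetic computations. Here that estimate is proved by hand.

The main observation is that $Q$ solves a first-order ordinary differential equation in the complex plane. It follows that $Q$ is a positive superposition of Poisson kernels, and that the virial potential is dominated by a rational function. Coercivity then reduces to two inequalities for an explicit tridiagonal quadratic form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the \emph{focusing cubic half-wave equation on the line},
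\begin{equation}\tag{HW}\label{HW}
 \begin{cases}
 i\partial_tu=|D|u-|u|^2u,\qquad (t,x)\in\bbR\times\bbR,\\
 u(0)=u_0\in H^{1/2}(\bbR),
 \end{cases}
\end{equation}
where $|D|=(-\partial_x^2)^{1/2}$. Park \cite{Park} proved that even solutions with negative energy and mass near the ground-state mass blow up in finite time, and he bounded the rate. The hard step is a coercivity estimate involving the ground state, for which no formula is known. His proof of that step is computer-assisted. We prove the same theorem, including the coercivity estimate, by classical analysis.

\subsection{Conservation laws and the ground state}
The flow conserves
\[
 M(u)=\int|u|^2,\qquad E(u)=\frac12\norm{u}_{\dot H^{1/2}}^2-\frac14\int|u|^4,
\]
and the scaling symmetry $u\mapsto\lambda^{1/2}u(\lambda t,\lambda x)$ leaves $M$ unchanged. The ground state $Q$ is the positive even solution of
\[
 |D|Q+Q-Q^3=0
\]
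that gives equality in the sharp Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
 \norm{f}_{L^4}^4\le\frac{2}{M(Q)}\norm{f}_{L^2}^2\norm{f}_{\dot H^{1/2}}^2 .
\end{equation}
Its uniqueness is due to Frank and Lenzmann \cite{FL}. By \eqref{GN}, negative energy forces $M(u)>M(Q)$.

\subsection{Earlier results}
Blow-up solutions of \eqref{HW} with mass exactly $M(Q)$ were constructed by Krieger, Lenzmann and Rapha\"el \cite{KLR}. For the mass-critical NLS, Merle and Rapha\"el \cite{MR} showed how a local virial identity, together with a spectral property of the ground state, yields blow-up of negative-energy solutions near the soliton. Lan \cite{Lan} carried this over to one-dimensional fractional equations whose order is close to two. For radial solutions in dimension at least two and order between one and two, Boulenger, Himmelsbach and Lenzmann \cite{BHL} proved blow-up in finite or infinite time, and a recent preprint of Nguyen and Dinh \cite{ND} excludes the second alternative. These negative-energy results do not cover \eqref{HW}.

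The closest work is \cite{Park}, where Theorems~\ref{thm:main} and~\ref{thm:H} below were first proved. There, Theorem~\ref{thm:H} is obtained from a Birman--Schwinger reduction, a Newton--Kantorovich validation of a $201$-mode approximation of $Q$, and interval arithmetic on matrices with thousands of rows. Kim, Kwon and Park \cite{KKP} used Theorem~\ref{thm:H} to improve the rate to a log-log bound. We know of no other proof of either theorem.

\subsection{Main results}
A subscript $\mathrm e$ denotes even functions.

\begin{theorem}\label{thm:main}
There are universal constants $\alpha^*,C^*>0$ such that the following holds. If $u_0\in H^{1/2}_{\mathrm e}(\bbR)$ satisfies
\begin{equation}\label{hyp}
 0<M(u_0)-M(Q)<\alpha^*,\qquad E_0\coloneqq E(u_0)<0,
\end{equation}
then the solution of \eqref{HW} blows up at a finite time $T>0$, and for $t$ close to $T$,
\begin{equation}\label{rate}
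 \norm{u(t)}_{\dot H^{1/2}}\le C^*\frac{|\log(T-t)|^{1/4}}{\sqrt{T-t}} .
\end{equation}
\end{theorem}

Let $\Lambda=\frac12+y\partial_y$. For $\epsilon=\epsilon_1+i\epsilon_2$ with $\epsilon_1,\epsilon_2$ real, set
\[
 \mathbf H(\epsilon)=\norm{\epsilon}_{\dot H^{1/2}}^2+\int yQQ'\,(6\epsilon_1^2+2\epsilon_2^2),
 \qquad
 \norm{\epsilon}_{\calH}^2=\norm{\epsilon}_{\dot H^{1/2}}^2+\int\frac{|\epsilon|^2}{1+y^2}.
\]

\begin{theorem}[Coercivity of $\mathbf H$]\label{thm:H}
There are $c,C>0$ such that every $\epsilon\in H^{1/2}_{\mathrm e}$ satisfies
\[
 \mathbf H(\epsilon)\ge c\norm{\epsilon}_{\calH}^2
 -C\bigl[(\epsilon_1,Q)^2+(\epsilon_1,\Lambda Q)^2+(\epsilon_2,\Lambda Q)^2+(\epsilon_2,\Lambda^2Q)^2\bigr].
\]
\end{theorem}

The new ingredient is a description of $Q$ in terms of the kernels $P_a(y)=a/(a^2+y^2)$.

\begin{theorem}[Poisson representation of $Q$]\label{thm:Q}
There are $a_0\in[0.243,0.276]$ and finite positive measures $\mu,\nu$ on $[a_0,\infty)$ such that
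\begin{equation}\label{rep}
 Q=\int P_a\,d\mu(a),\qquad Q^2=P_{a_0}-\int P_a\,d\nu(a).
\end{equation}
Moreover,
\begin{equation}\label{mu}
 d\mu\ge d\mu_0\coloneqq\frac2\pi\frac{\mathbf 1_{a>a_0}\,da}{\sqrt{e^{2(a-a_0)}-1}},
 \qquad \int a\,d\mu=\int d\mu\le1.074 .
\end{equation}
\end{theorem}

Since $\mu_0$ is a probability measure, \eqref{mu} identifies all but $7\%$ of $\mu$.

\begin{remark}[Method and attribution]
The dynamical argument is that of Merle and Rapha\"el \cite{MR}, in the form given to it by Park \cite{Park}. The orthogonality conditions, the corrector $R$ and the functional $\tilde b$ come from these papers, and we only shorten the presentation. The passage from the line to the circle is also used in \cite{Park}.

What is new is Theorem~\ref{thm:Q} and the deduction of Theorem~\ref{thm:H} from it. The use of a complex differential equation for a nonlocal solitary wave goes back to the work of Amick and Toland \cite{AT} on the Benjamin--Ono equation, where the equation can be solved. Ours cannot be solved explicitly, but its unknown forcing term has a sign.
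\end{remark}

\begin{remark}[The remaining arithmetic]
The proof uses a few explicit constants and two five-column tables, one of rational arithmetic and one of values of elementary functions. The numerical values in \cite{Park} served as a guide and as a check. For instance, they give $\int d\mu\approx1.034$. No result of \cite{Park} is used in the proofs.
\end{remark}

\begin{remark}[Scope]
Theorem~\ref{thm:H} is the computer-assisted input quoted in \cite{KKP}, so the present proof can replace it there as well. We do not treat data without even symmetry.
\end{remark}

\subsection{Outline of the proof}\mbox{}

\smallskip\noindent\textbf{1. Dynamics.}
The solution stays close to a copy of $Q$ at scale $\lambda$. Theorem~\ref{thm:H} gives $\tilde b_s+C\tilde b^4\gtrsim\lambda|E_0|$, where $s$ is the rescaled time and $\tilde b$ behaves on average like $-\lambda_s/\lambda$. Hence eventually $\tilde b\gtrsim|\log\lambda|^{-1/2}$, and \eqref{rate} follows by integration.

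\smallskip\noindent\textbf{2. Coercivity.}
The second formula in \eqref{rep} gives $-yQQ'\le-\frac12yP_{a_0}'$. On the circle, this weight is tridiagonal in the cosine basis. The first formula turns the orthogonality conditions into averages against $\mu$. We replace $\mu$ by a measure with rational moments and control the error by scale invariance.

\smallskip\noindent\textbf{3. The ground state.}
The equation for $Q$ reads $iQ'=Q^3-Q-h$, where $h$ is holomorphic in the upper half-plane and $\Im h>0$ in the first quadrant. Integration along vertical lines continues $Q$ to that quadrant with $\Im Q<0$. Thus $Q$ is a Stieltjes function of $y^2$. The same equation on the imaginary axis gives the rest of Theorem~\ref{thm:Q}.

\subsection{Organization}
Section~\ref{sec:prelim} lists the results that we quote. Part~\ref{part1} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:H}. Part~\ref{part2} derives Theorem~\ref{thm:H} from Theorem~\ref{thm:Q} and a comparison estimate, Proposition~\ref{prop:comp}. These last two statements are proved in Part~\ref{part3}, which uses no result of the other parts.

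\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $(f,g)=\int fg$ for real functions, $\av y=(1+y^2)^{1/2}$, $\hat f(\xi)=\int e^{-iy\xi}f\,dy$ and $\norm f_{\dot H^{1/2}}=\norm{|D|^{1/2}f}_{L^2}$. Constants are universal unless stated otherwise. The operator $\Lambda$ is skew-symmetric, and $[|D|,\Lambda]=|D|$. We have
\begin{equation}\label{P}
 \widehat{P_a}=\pi e^{-a|\xi|},\qquad (P_a,P_b)=\frac\pi{a+b},\qquad \Lambda P_a=-\bigl(a\partial_a+\tfrac12\bigr)P_a .
\end{equation}

\subsection{The circle}
For $a_0>0$, the map $z\mapsto(z-ia_0)/(z+ia_0)$ sends the upper half-plane to the disc. Put $y=a_0\cot(\phi/2)$, so that $|d\phi|=2P_{a_0}\,dy$, and expand a real even function as $f=\sum_{k\ge0}f_k\cos k\phi$. Harmonic extension and the Dirichlet integral are conformally invariant. Therefore
\begin{equation}\label{circle}
 \frac1\pi\norm f_{\dot H^{1/2}}^2=N(f)\coloneqq\sum_{k\ge1}kf_k^2,
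 \qquad
 \frac1\pi(f,P_a)=\sum_{k\ge0}f_k\Bigl(\frac{a-a_0}{a+a_0}\Bigr)^k .
\end{equation}
In particular $\norm f_\calH^2\sim f_0^2+N(f)$, and the Sobolev embedding on the circle gives
\begin{equation}\label{Sob}
 \int\av y^{-2}|f|^p\lesssim\norm f_\calH^p,\qquad p=1,2,3.
\end{equation}

\subsection{Two classical facts}
Let $\Omega=\{\Re z>0,\ \Im z>0\}$. The first fact is the characterization of Stieltjes functions \cite[Chapter~7]{SSV}, written in the variable $z^2$, together with the Stieltjes inversion formula.

\begin{lemma}[Stieltjes representation]\label{lem:St}
Let $f$ be holomorphic for $\Re z>0$, nonnegative and integrable on $(0,\infty)$, with $\Im f\le0$ in $\Omega$. Then $f(z)=\int P_a(z)\,d\mu(a)$ for a finite positive measure $\mu$ on $(0,\infty)$. This measure is the vague limit of $-\frac2\pi\Im f(y+ia)\,da$ as $y\downarrow0$.
\end{lemma}

The second is Watson's inequality \cite{Watson}, $\Gamma(x+1)^2/\Gamma(x+\frac12)^2\le x+\frac1\pi$ for $x\ge0$. Indeed, by Gauss's summation formula the left side equals $x+\sum_{k\ge1}(-\frac12)_k^2/(k!\,(x+1)_{k-1})$, and the sum decreases in $x$. With $x=\xi/2$, the inequality becomes
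\begin{equation}\label{Wat}
 \frac2\pi\int_0^{\pi/2}(\cos\theta)^\xi\,d\theta\ge\Bigl(1+\frac{\pi\xi}2\Bigr)^{-1/2},\qquad\xi\ge0 .
\end{equation}

\subsection{The Cauchy problem}
By \cite[Appendix~D]{KLR}, each $u_0\in H^{1/2}$ has a unique maximal solution $u\in C([0,T);H^{1/2})$. It conserves $M$ and $E$, and if $T<\infty$ then $\norm{u(t)}_{\dot H^{1/2}}\to\infty$ as $t\uparrow T$. By uniqueness, evenness is preserved.

\subsection{The ground state and the linearized operators}
By \cite{FL}, $Q$ is decreasing on $(0,\infty)$, it is $O(\av y^{-2})$, and the optimizers of \eqref{GN} are the functions $cQ(\lambda(\cdot-x_0))$. The equation gives $Q\in H^k$ for all $k$. Testing it with $Q$ and using equality in \eqref{GN}, we get
\begin{equation}\label{Poh}
 \norm Q_{\dot H^{1/2}}^2=M(Q),\qquad\int Q^4=2M(Q).
\end{equation}
The operators $L_+=|D|+1-3Q^2$ and $L_-=|D|+1-Q^2$ satisfy $L_+\Lambda Q=-Q$, $L_-Q=0$ and $L_-\ge0$.

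The remaining facts are not used in Part~\ref{part3}. By \eqref{rep}, \eqref{P} and the bound $|(a\partial_a)^jP_a|\lesssim_jP_a$, every $\Lambda^jQ$ belongs to $H^1$ and is $O(\av y^{-2})$. The function $|D|\Lambda^jQ=(\Lambda+1)^j(Q^3-Q)$ has the same decay. By \cite[Proposition~4.1]{KLR}, there is a real even $R$ with $L_-R=\Lambda Q$ such that $R$, $\Lambda R$ and $\Lambda^2R$ belong to $H^1$ and are $O(\av y^{-2})$. Since $(Q,\Lambda^2Q)=-\norm{\Lambda Q}_{L^2}^2\ne0$, we may add a multiple of $Q$ to $R$ so that
\begin{equation}\label{R}
 L_-R=\Lambda Q,\qquad(R,\Lambda^2Q)=0,\qquad\kappa\coloneqq(R,\Lambda Q)=(R,L_-R)>0 .
\end{equation}

\part{Blow-up dynamics}\label{part1}

\section{From coercivity to blow-up}
In this section we assume Theorem~\ref{thm:H}, and $u$ is an even solution satisfying \eqref{hyp}.

\subsection{Decomposition of the solution}
\begin{lemma}\label{lem:mod}
Let $\delta>0$. If $\alpha^*$ is small enough, there are $C^1$ functions $\lambda>0$ and $\gamma$ on $[0,T)$ such that
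\[
 u(t,x)=\lambda^{-1/2}e^{i\gamma}(Q+\epsilon)(t,x/\lambda),\qquad
 \norm\epsilon_{H^{1/2}}\le\delta,\qquad
 (\epsilon_1,\Lambda Q)=(\epsilon_2,\Lambda^2Q)=0 .
\]
\end{lemma}

\begin{proof}
Let $v_n$ be even, with $\norm{v_n}_{\dot H^{1/2}}^2=M(Q)$, $M(v_n)\to M(Q)$ and $E(v_n)<0$. Then $\norm{v_n}_{L^4}^4>2M(Q)$, so by Lions's lemma a subsequence of translates has a weak limit $v\ne0$. Write $M(v)=\alpha M(Q)$ and $\norm v_{\dot H^{1/2}}^2=\beta M(Q)$, with $\alpha,\beta\in(0,1]$. The Brezis--Lieb lemma and \eqref{GN} give $1\le\alpha\beta+(1-\alpha)(1-\beta)$, so $\alpha=\beta=1$. Thus the convergence is strong and $v$ is an optimizer. Hence $v_n-e^{i\theta}Q(\cdot-x_n)\to0$ in $H^{1/2}$ for some $\theta$ and $x_n$, and evenness forces $x_n\to0$.

It follows that, for small $\alpha^*$, each $u(t)$ is as close as we like to $Q$ after a rescaling and a phase rotation. At $Q$, the Jacobian of the two orthogonality conditions with respect to $(\lambda,\gamma)$ is diagonal, with entries $\pm\norm{\Lambda Q}_{L^2}^2$. The implicit function theorem gives locally unique parameters. They are $C^1$ in $t$, because the symmetries can be moved onto the test functions and $u\in C^1([0,T);H^{-1/2})$.
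\end{proof}

We take $\delta$ to be a small universal constant. Then
\begin{equation}\label{lam}
 \norm u_{\dot H^{1/2}}^2\sim\lambda^{-1},\qquad\lambda|E_0|=|E(Q+\epsilon)|\lesssim\delta .
\end{equation}
Let $s=\int_0^tdt'/\lambda$ and $\tilde\gamma_s=\gamma_s-1$. When tested against any $\psi$ with $\psi,\Lambda\psi\in H^1$, the equation reads
\begin{align}
 \partial_s\epsilon_1&=L_-\epsilon_2-\NL_2+\tfrac{\lambda_s}\lambda\Lambda(Q+\epsilon_1)+\tilde\gamma_s\epsilon_2,\label{e1}\\
 \partial_s\epsilon_2&=-L_+\epsilon_1+\NL_1+\tfrac{\lambda_s}\lambda\Lambda\epsilon_2-\tilde\gamma_s(Q+\epsilon_1),\label{e2}
\end{align}
where $\NL_1=Q(3\epsilon_1^2+\epsilon_2^2)+|\epsilon|^2\epsilon_1$ and $\NL_2=2Q\epsilon_1\epsilon_2+|\epsilon|^2\epsilon_2$. Testing \eqref{e1} with $\Lambda Q$ and \eqref{e2} with $\Lambda^2Q$, and using \eqref{Sob}, we obtain
\begin{equation}\label{modbd}
 |\lambda_s/\lambda|+|\tilde\gamma_s|\lesssim\norm\epsilon_\calH .
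\end{equation}

\subsection{The local virial estimate}
Define
\[
 b=\frac{(\epsilon_2,\Lambda Q)}\kappa,\qquad
 \tilde\epsilon=\epsilon-ibR,\qquad
 \calN=\norm{\tilde\epsilon}_\calH,\qquad
 \tilde b=b\bigl(\kappa-(\epsilon_1,\Lambda R)\bigr).
\]
Then $\norm\epsilon_\calH\lesssim\calN+|b|\lesssim\delta$ and $|\tilde b|\sim|b|$. By \eqref{R}, $\tilde\epsilon_2$ is orthogonal to $\Lambda Q$ and $\Lambda^2Q$.

\begin{proposition}[Local virial estimate]\label{prop:vir}
Let $Y=-\kappa\log\lambda+(\epsilon_1,R)$. There are $c,C,K>0$ such that, on $[0,T)$,
\begin{align}
 \tilde b_s&\ge\tfrac12\lambda|E_0|+c\calN^2-C\tilde b^4,\label{vir}\\
 |Y_s-\tilde b|&\le K\tilde b_s+\tfrac12|\tilde b|.\label{Y}
\end{align}
\end{proposition}

\begin{proof}
We write $\mathcal E$ for any quantity that is $O\bigl(\delta\lambda|E_0|+\delta\calN^2+b^2\calN+b^4\bigr)$. Expanding $E(Q+\epsilon)=\lambda E_0$ gives
\begin{equation}\label{en}
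 (\epsilon_1,Q)=\lambda|E_0|+\frac12\norm\epsilon_{\dot H^{1/2}}^2-\frac12\int Q^2(3\epsilon_1^2+\epsilon_2^2)-\int Q\epsilon_1|\epsilon|^2-\frac14\int|\epsilon|^4 .
\end{equation}
When we test \eqref{e2} with $\Lambda Q$, the modulation terms vanish and $\kappa b_s=(\epsilon_1,Q)+(\NL_1,\Lambda Q)$. Hence
\begin{equation}\label{bs}
 \kappa b_s=\lambda|E_0|+\frac12\mathbf H(\epsilon)+\int(\Lambda Q-Q)\epsilon_1|\epsilon|^2-\frac14\int|\epsilon|^4 .
\end{equation}
By \eqref{Sob}, the cubic integrals are $O(\calN(\calN+|b|)^2)$. By \eqref{GN} for $\tilde\epsilon$, the quartic one is $O(\delta^2\calN^2+b^4)$. So these integrals are of type $\mathcal E$, and
\[
 |b_s|+|(\epsilon_1,Q)|\lesssim\lambda|E_0|+\calN^2+b^2 .
\]
In particular, $b_s(\epsilon_1,\Lambda R)$ and $(\epsilon_1,Q)^2$ are of type $\mathcal E$.

The operator acting on $\epsilon_2$ in $\mathbf H$ is $|D|+2yQQ'=[L_-,\Lambda]$. It maps $R$ to $L_-\Lambda R-\Lambda^2Q$, which is orthogonal to $R$ by \eqref{R}. Therefore
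\[
 \tfrac12\mathbf H(\epsilon)=\tfrac12\mathbf H(\tilde\epsilon)+b(\epsilon_2,L_-\Lambda R).
\]
Since $(\Lambda Q,\Lambda R)=(R,\Lambda R)=0$, testing \eqref{e1} with $\Lambda R$ gives
\[
 \partial_s(\epsilon_1,\Lambda R)-(\epsilon_2,L_-\Lambda R)
 =-(\NL_2,\Lambda R)-\tfrac{\lambda_s}\lambda(\epsilon_1,\Lambda^2R)+\tilde\gamma_s(\tilde\epsilon_2,\Lambda R).
\]
The right side is $O(\calN^2+|b|\calN+|b|^3)$, so its product with $b$ is of type $\mathcal E$. Altogether,
\[
 \tilde b_s=\lambda|E_0|+\tfrac12\mathbf H(\tilde\epsilon)+\mathcal E .
\]
Theorem~\ref{thm:H} gives $\mathbf H(\tilde\epsilon)\ge c\calN^2-C(\epsilon_1,Q)^2$. Now \eqref{vir} follows from Young's inequality.

Testing \eqref{e1} with $R$ gives $Y_s=\kappa b+O(\calN^2+b^2)=\tilde b+O(\calN^2+\tilde b^2)$. By \eqref{vir}, $\calN^2\le c^{-1}(\tilde b_s+C\tilde b^4)$. Since $|\tilde b|\lesssim\delta$, this proves \eqref{Y}.
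\end{proof}

\subsection{The blow-up time and the rate}
\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:H}]
Both $Y+K\tilde b$ and $Y-K\tilde b$ equal $-\kappa\log\lambda+O(1)$.

\textbf{Step 1: $\tilde b$ becomes positive.}
Suppose that $\tilde b\le0$ on $[0,T)$. By \eqref{Y}, $(Y-K\tilde b)_s\le-\frac12|\tilde b|$. So $\lambda$ has a positive lower bound, and $T=\infty$ by \eqref{lam}. Since $\lambda$ is also bounded above, $s$ ranges over $[0,\infty)$ and $\int_0^\infty|\tilde b|\,ds<\infty$. Integrating \eqref{vir} then gives $\tilde b\to+\infty$, a contradiction. Hence $\tilde b(t_0)>0$ for some $t_0$. As $\tilde b_s\ge-C\tilde b^4$, we have $\tilde b>0$ on $[t_0,T)$.

\textbf{Step 2: integration.}
Let $X=Y+K\tilde b$ and $\tilde\lambda=e^{-X/\kappa}\sim\lambda$. On $[t_0,T)$, \eqref{Y} and \eqref{vir} give
\[
 X_s\ge\tfrac12\tilde b,\qquad(\tilde b^{-2})_s\le2C\tilde b\le4CX_s .
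\]
Thus $\tilde b^{-2}\lesssim C_0+|\log\tilde\lambda|$, where only $C_0$ depends on $u$. Consequently
\[
 -\frac{d\tilde\lambda}{dt}=\frac{\tilde\lambda}{\kappa\lambda}X_s\gtrsim\bigl(C_0+|\log\tilde\lambda|\bigr)^{-1/2},
 \qquad\text{and so}\qquad
 T-t\lesssim\int_0^{\tilde\lambda(t)}\bigl(C_0+|\log x|\bigr)^{1/2}dx .
\]
Hence $T<\infty$, and $\lambda\to0$ by the blow-up alternative. For $t$ near $T$ we get $T-t\lesssim\lambda|\log\lambda|^{1/2}$ with a universal constant. This implies $\lambda\ge(T-t)^2$, and so $|\log\lambda|\le2|\log(T-t)|$. Therefore $\lambda^{-1}\lesssim|\log(T-t)|^{1/2}/(T-t)$, which is \eqref{rate} by \eqref{lam}.
\end{proof}

\part{The coercivity estimate}\label{part2}

\section{Reduction to a tridiagonal form}\label{sec:coer}
Let $a_0$ and $\mu$ be as in Theorem~\ref{thm:Q}. We use interchangeably the variables
\[
 a\in[a_0,\infty),\qquad\ell=\log\frac a{a_0}\in[0,\infty),\qquad r=\frac{a-a_0}{a+a_0}=\tanh\frac\ell2\in[0,1).
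\]
Let $\bbE$ be the average with respect to $\mu/\int d\mu$, and let $F$ be the distribution function of this probability measure. We compare them with
\[
 \bbE_*\psi=0.1\,\psi|_{r=0}+\int_0^{0.9}\psi\,dr,\qquad F_*=\min(r+0.1,\,1).
\]

\begin{proposition}[Comparison of the two measures]\label{prop:comp}
We have
\[
 \int_0^\infty|F-F_*|\,d\ell\le\frac15,\qquad0\le\bbE(4r-r^2-2r^3)\le\frac65 .
\]
\end{proposition}

The proof is given in Section~\ref{sec:comp}. In the rest of this section we deduce Theorem~\ref{thm:H}.

\subsection{The model inequalities}
Let $f=\sum f_k\cos k\phi$ with $N=N(f)<\infty$, as in \eqref{circle}. Put
\[
 J=\sum_{k\ge1}(f_k+f_{k+1})^2,\qquad\Phi(\ell)=\sum_{k\ge0}f_kr^k,\qquad\Psi=\Phi+\Phi'-2\Phi'',
\]
where the primes denote $\partial_\ell=\frac12(1-r^2)\partial_r$. Define three linear forms in $(f_k)_{k\ge1}$ by
\[
 v=2f_0+f_1-2\bbE_*\Phi,\qquad w=2\bbE_*\Phi',\qquad p=2f_0+f_1-2\bbE_*\Psi .
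\]
The moments $m_k=\bbE_*r^k$ are $m_0=1$ and $m_k=0.9^{k+1}/(k+1)$ for $k\ge1$. Since $2\partial_\ell r^k=k(r^{k-1}-r^{k+1})$, the coefficients of $f_k$ in these forms are
\begin{equation}\label{coef}
 v_k=\delta_{k1}-2m_k,\qquad w_k=k(m_{k-1}-m_{k+1}),\qquad p_k=v_k-w_k+k(w_{k-1}-w_{k+1}),
\end{equation}
with $w_0=0$. The next lemma involves only these rational numbers.

\begin{lemma}[Model inequalities]\label{lem:model}
We have
\[
 \textup{(i)}\ \ J\le\tfrac95N,\qquad
 \textup{(ii)}\ \ J+\tfrac32v^2-6w^2\le\tfrac65N,\qquad
 \textup{(iii)}\ \ \sum_{k\ge2}\frac{p_k^2}k\le0.09 .
\]
\end{lemma}

\begin{proof}
We use $J=f_1^2+2\sum_{k\ge2}f_k^2+2\sum_{k\ge1}f_kf_{k+1}$ and
\begin{equation}\label{Young}
 2f_kf_{k+1}\le t_kf_k^2+t_k^{-1}f_{k+1}^2 .
\end{equation}

(i) Take $t_1=\frac45$, $t_2=\frac13$, $t_3=\frac25$, and $t_k=1$ for $k\ge4$.

(ii) Apply \eqref{Young} with $t_k=\frac23$ for $k\ge5$, and complete the squares in the other terms. This gives
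\[
 \tfrac65N-J\ge\sum_{k\ge1}d_kz_k^2,
\]
where $z_k=f_k$ and $d_k=k/2$ for $k\ge6$, and the first five terms are in the table below. The table also lists, to four decimals, the coefficients in $v=\sum\hat v_kz_k$ and $w=\sum\hat w_kz_k$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
 k&1&2&3&4&5\\\hline
 z_k&f_1-5f_2&f_2&f_3-\frac56f_2&f_4-\frac25f_3&f_5-\frac3{10}f_4\\
 d_k&\frac15&-\frac{163}{30}&\frac65&\frac52&\frac{10}3\\\hline
 v_k&0.19&-0.486&-0.3281&-0.2362&-0.1771\\
 w_k&0.757&0.4820&0.3747&0.3018&0.2488\\\hline
 \hat v_k&0.19&0.0942&-0.4438&-0.2893&-0.1771\\
 \hat w_k&0.757&4.7047&0.5253&0.3765&0.2488
\end{array}
\]
It suffices to prove $\frac32v^2\le\sum d_kz_k^2+6w^2$ in the variables $z_1,\dots,z_n$, for every $n\ge5$. Set
\[
 A_{vv}=\sum_{k\le n}\frac{\hat v_k^2}{d_k},\qquad
 A_{vw}=\sum_{k\le n}\frac{\hat v_k\hat w_k}{d_k},\qquad
 A_{ww}=\sum_{k\le n}\frac{\hat w_k^2}{d_k}.
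\]
The terms with $k\le5$ contribute $0.386$, $0.387$ and $-0.903$ respectively, to within $10^{-3}$. For $k\ge6$, \eqref{coef} gives $0<-v_k\le0.137\cdot0.9^{k-6}$ and $0<w_k\le0.209\cdot0.9^{k-6}$, while $d_k\ge3$. So the remaining terms contribute numbers in $[0,0.033]$, $[-0.051,0]$ and $[0,0.077]$. Hence
\[
 A_{vv}\le0.42,\qquad|A_{vw}|\le0.39,\qquad A_{ww}\le-0.82 .
\]
The form $\sum d_kz_k^2$ has exactly one negative direction. Adding $6w^2$ multiplies its determinant by $1+6A_{ww}<0$, so the sum is positive definite. By the formula for the inverse of a rank-one perturbation, the squared norm of $v$ with respect to this positive form is
\[
 A_{vv}+\frac{A_{vw}^2}{-A_{ww}-\frac16}\le0.42+\frac{0.39^2}{0.65}<\frac23 .
\]
This proves (ii).

(iii) From \eqref{coef}, $|p_2|\le0.204$ and $|p_3|\le0.163$. For $k\ge4$,
\[
 p_k=0.9^{k-1}\bigl(0.0361k+0.1368-\pi_k\bigr),\qquad
 \pi_k=\frac1{k+3}\Bigl(0.7614+\frac{6.48}{k+1}+\frac{1.458}{k+2}\Bigr).
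\]
The sequence $\pi_k$ is positive and decreasing, with $\pi_4<0.33$ and $\pi_9>0.12$. Treating $k\le9$ and $k\ge10$ separately, we find $|p_k|\le0.9^{k-1}k/20$. Thus
\[
 \sum_{k\ge2}\frac{p_k^2}k\le0.021+0.009+\frac1{400}\sum_{k\ge4}k\,0.81^{k-1}\le0.03+\frac{24}{400}=0.09 .\qedhere
\]
\end{proof}

\subsection{Transfer to the ground state}
\begin{proof}[Proof of Theorem~\ref{thm:H} assuming Theorem~\ref{thm:Q} and Proposition~\ref{prop:comp}]\mbox{}

\textbf{Step 1: the potential.}
Each $P_a$ is decreasing in $|y|$, so \eqref{rep} gives
\[
 -yQQ'\le-\tfrac12yP_{a_0}'=P_{a_0}\cos^2(\phi/2).
\]
For real even $f$ we have $2f\cos\frac\phi2=(2f_0+f_1)\cos\frac\phi2+\sum_{k\ge1}(f_k+f_{k+1})\cos(k+\frac12)\phi$. Hence
\begin{equation}\label{Z}
 -\int yQQ'f^2\le\frac\pi8Z,\qquad Z\coloneqq(2f_0+f_1)^2+J .
\end{equation}
We shall prove that
\begin{equation}\label{goal}
 Z\le1.32\,N\quad\text{if }f\perp Q,\Lambda Q,\qquad\qquad
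 Z\le3.96\,N\quad\text{if }f\perp\Lambda Q,\Lambda^2Q .
\end{equation}

\textbf{Step 2: the constraints.}
By \eqref{rep}, \eqref{P} and \eqref{circle}, $(f,\Lambda^jQ)$ is a nonzero multiple of $\bbE(\partial_\ell+\frac12)^j\Phi$. So $\bbE\Phi=\bbE\Phi'=0$ in the first case of \eqref{goal}. In the second case $\bbE\Psi=0$, because $\Psi=3(\partial_\ell+\frac12)\Phi-2(\partial_\ell+\frac12)^2\Phi$.

At $\ell=0$ we have $2\Phi'=f_1$, $2\Phi''=f_2$ and $2\Psi'=2f_1+f_2-3f_3$. Thus
\[
 (2\Phi')^2+2(2\Phi'')^2\le N,\qquad(2\Psi')^2\le\tfrac{15}2N
\]
at $\ell=0$. A dilation of $f$ translates $\Phi$ and preserves $N$, so both bounds hold for every $\ell$. For Lipschitz $\psi$ we have $(\bbE_*-\bbE)\psi=\int(F-F_*)\psi'\,d\ell$. Proposition~\ref{prop:comp} and Minkowski's inequality now give, for every $f$,
\begin{equation}\label{err}
 \bigl(2(\bbE_*-\bbE)\Phi\bigr)^2+2\bigl(2(\bbE_*-\bbE)\Phi'\bigr)^2\le0.04N,\qquad
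 \bigl(2(\bbE_*-\bbE)\Psi\bigr)^2\le0.3N .
\end{equation}

\textbf{Step 3: the case $f\perp Q,\Lambda Q$.}
Here \eqref{err} reads $(2\bbE_*\Phi)^2+2w^2\le0.04N$. Therefore
\[
 (2f_0+f_1)^2=(v+2\bbE_*\Phi)^2\le\tfrac32v^2+3(2\bbE_*\Phi)^2\le\tfrac32v^2-6w^2+0.12N .
\]
Lemma~\ref{lem:model}(ii) gives $Z\le1.32N$.

\textbf{Step 4: the case $f\perp\Lambda Q,\Lambda^2Q$.}
For general $f$, write $2f_0+f_1-2\bbE\Psi=\sum_{k\ge1}\tilde p_kf_k$. By \eqref{err} and duality, $\sum_{k\ge1}(\tilde p_k-p_k)^2/k\le0.3$. Taking $\Phi=r$ shows that $\tilde p_1=-\bbE(4r-r^2-2r^3)$. By Proposition~\ref{prop:comp} and Lemma~\ref{lem:model}(iii),
\[
 \sum_{k\ge1}\frac{\tilde p_k^2}k\le1.2^2+\bigl(0.3+\sqrt{0.3}\bigr)^2<2.16 .
\]
So $(2f_0+f_1)^2\le2.16N$ when $\bbE\Psi=0$. Lemma~\ref{lem:model}(i) gives $Z\le3.96N$.

\textbf{Step 5: conclusion.}
Suppose first that the four scalar products in the theorem vanish. Since $\frac68\cdot1.32=\frac28\cdot3.96=0.99$, \eqref{Z} and \eqref{goal} give $\mathbf H(\epsilon)\ge\frac1{100}\norm\epsilon_{\dot H^{1/2}}^2$. Also, \eqref{goal} gives $f_0^2\lesssim N(f)$ for $f=\epsilon_1,\epsilon_2$. Hence $\mathbf H(\epsilon)\gtrsim\norm\epsilon_\calH^2$.

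In general, subtract from $\epsilon$ its $L^2$ projection onto the real span of $Q$, $\Lambda Q$, $i\Lambda Q$ and $i\Lambda^2Q$. The $\calH$ norm of this projection is controlled by the four scalar products. As $\mathbf H$ is bounded on $\calH$, Young's inequality completes the proof.
\end{proof}

\part{Structure of the ground state}\label{part3}

\section{The ground state in the complex plane}\label{sec:Q}

\subsection{Continuation along vertical lines}
For $\Im z\ge0$, let
\[
 h(z)=\frac1\pi\int_0^\infty\xi\hat Q(\xi)e^{iz\xi}\,d\xi .
\]
This function is holomorphic, bounded, and $C^1$ up to the boundary. It tends to $0$ uniformly as $\Im z\to\infty$. It is real on the imaginary axis, and $h=|D|Q-iQ'$ on the real axis. Since $Q$ decreases on $(0,\infty)$, the maximum principle gives $\Im h>0$ in $\Omega$.

The equation for $Q$ says that $iQ'=Q^3-Q-h$ on $\bbR$. For each $y\ge0$ we therefore consider
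\begin{equation}\label{ODE}
 \partial_\eta q=q^3-q-h(y+i\eta).
\end{equation}
With $q=-\rho-in$, this is the real system
\begin{equation}\label{sys}
 \partial_\eta n=(3\rho^2-n^2-1)n+\Im h,\qquad
 \partial_\eta\rho=(\rho^2-3n^2-1)\rho+\Re h .
\end{equation}

\begin{lemma}[No blow-up below the real axis]\label{lem:glob}
If a solution of \eqref{ODE} has $n>0$ at some $\eta\ge0$, then it exists and has $n>0$ for all larger $\eta$.
\end{lemma}

\begin{proof}
Positivity persists because $\Im h\ge0$. Suppose that $|q|\to\infty$ as $\eta\uparrow\eta_*<\infty$. Then $\partial_\eta(q^{-2})\to-2$, so $2(\eta_*-\eta)q^2\to1$. Since $3\rho^2-n^2=2\Re q^2+|q|^2$, \eqref{sys} gives $\partial_\eta n\ge n/(\eta_*-\eta)$ near $\eta_*$. Thus $n$ grows at least like $(\eta_*-\eta)^{-1}$. This contradicts $n\le|q|=O((\eta_*-\eta)^{-1/2})$.
\end{proof}

\begin{lemma}[Stieltjes property]\label{lem:cont}
$Q$ extends holomorphically to $\Re z>0$, with $\Im Q<0$ in $\Omega$. Consequently $Q(z)=\int P_a(z)\,d\mu(a)$ for a finite positive measure $\mu$ on $(0,\infty)$.
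\end{lemma}

\begin{proof}
For $y>0$, solve \eqref{ODE} with $q(y,0)=Q(y)$. Since $\Im h>0$ in $\Omega$, we have $n>0$ for small $\eta>0$. By Lemma~\ref{lem:glob}, the solution is global and $n$ stays positive. The function $g=\partial_\eta q-i\partial_yq$ vanishes at $\eta=0$ and solves $\partial_\eta g=(3q^2-1)g$. So $g=0$, and $Q(y+i\eta)\coloneqq q(y,\eta)$ is holomorphic in $\Omega$. We conclude by Schwarz reflection and Lemma~\ref{lem:St}.
\end{proof}

\subsection{The imaginary axis}
\begin{lemma}[Boundary values]\label{lem:axis}
There is $a_0>0$ with the following properties.
\begin{enumerate}
\item $Q$ is continuous on $\overline\Omega\setminus\{ia_0\}$, and it is real on the segment $[0,ia_0)$.
\item For $\eta>a_0$, the values $Q(i\eta)=-\rho-in$ satisfy $n\ge(e^{2(\eta-a_0)}-1)^{-1/2}$ and $\rho\ge0$.
\item $S\coloneqq P_{a_0}-Q^2$ is bounded in $\Omega$.
\end{enumerate}
\end{lemma}

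\begin{proof}
(1) Let $[0,a_0)$ be the maximal interval of the real solution of \eqref{ODE} with $y=0$ and $q(0)=Q(0)$. By continuous dependence on $y$, this solution gives the boundary values of $Q$. So $\mu$ vanishes on $(0,a_0)$, by Lemma~\ref{lem:St}. Hence $a_0<\infty$, and the formula $Q=\int P_a\,d\mu$ continues $Q$ across the segment. It also shows that $q>0$, so $q\to+\infty$ as $\eta\uparrow a_0$.

We analyse this singularity in the classical way \cite{Hille}. In the variables $\zeta=-iz$ and $\omega=1/q$, the equation becomes
\[
 \frac{d\zeta}{d\omega}=\frac{-\omega}{1-\omega^2-h(i\zeta)\omega^3},
\]
which is regular at $(\omega,\zeta)=(0,a_0)$. By uniqueness, our solution is the holomorphic one through this point, and $2(a_0-\zeta)=\omega^2(1+O(\omega^2))$. By inversion and the identity theorem, $1/Q$ is a holomorphic function of $\sqrt{a_0-\zeta}$ near $z=ia_0$, and
\begin{equation}\label{pole}
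 Q^2=\frac1{2(a_0-\zeta)}+O(1)=P_{a_0}+O(1).
\end{equation}
In particular, $Q$ has boundary values from $\Omega$ for $\eta$ slightly above $a_0$, and they solve \eqref{ODE} with $y=0$. By \eqref{pole} and $n\ge0$,
\begin{equation}\label{init}
 n\to+\infty,\qquad\rho\to0\qquad\text{as }\eta\downarrow a_0 .
\end{equation}
By Lemma~\ref{lem:glob}, this solution exists for all $\eta>a_0$, with $n>0$. Continuous dependence on $y$ gives (1).

(2) On the imaginary axis, $h(i\eta)=\int(a+\eta)^{-2}d\mu(a)>0$. The first equation in \eqref{sys} gives $\partial_\eta(n^{-2})\le2+2n^{-2}$. With \eqref{init}, this is the bound on $n$. By the second equation, $\rho\exp\int_{a_0+1}^\eta(1+3n^2-\rho^2)$ is increasing. By \eqref{init} it tends to $0$ as $\eta\downarrow a_0$. Hence $\rho\ge0$.

(3) The representation of $Q$ gives $|Q(z)|\lesssim1/\Re z$. In view of (1) and \eqref{pole}, it remains to bound $Q(y+i\eta)$ for small $y$ and large $\eta$. On the axis, $n$ is positive and integrable, since $\mu$ is finite. So there are arbitrarily large $\eta_1$ at which $n<\frac13$ and $\partial_\eta n\le0$. At such a point $3\rho^2\le1+n^2$, and hence $|q|^2<\frac12$.

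Choose $\eta_1$ so large that $|h|\le\frac14$ for $\Im z\ge\eta_1$. Since $\partial_\eta|q|\le|q|^3-|q|+\frac14$, the disc $|q|^2\le\frac12$ is invariant under \eqref{ODE} for $\eta\ge\eta_1$. It contains $Q(y+i\eta_1)$ for all small $y$, which proves (3).
\end{proof}

\subsection{The two measures}
\begin{proof}[Proof of Theorem~\ref{thm:Q}]\mbox{}

\textbf{Step 1: the representations.}
By Lemmas~\ref{lem:St}, \ref{lem:cont} and~\ref{lem:axis}, $\mu$ is carried by $[a_0,\infty)$ and $\mu\ge\mu_0$. On $\partial\Omega\setminus\{ia_0\}$, the function $\Im S$ equals $0$ or $-2\rho n$. It is bounded, so $\Im S\le0$ in $\Omega$ by the maximum principle. The Cauchy--Riemann equations then give $S'\le0$ on $(0,\infty)$. As $S(+\infty)=0$, we have $S\ge0$ there. Lemma~\ref{lem:St} gives $S=\int P_a\,d\nu$, with $\nu$ carried by $[a_0,\infty)$. This proves \eqref{rep}.

\textbf{Step 2: the mass and the mean of $\mu$.}
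Let $m=M(Q)/\pi$. Testing \eqref{GN} with $P_1$ gives $\frac{5\pi}{16}\le\frac2{\pi m}\cdot\frac\pi2\cdot\frac\pi4$, that is, $m\le\frac45$. For $\xi\ge0$, let $G(\xi)=\hat Q(\xi)/\pi=\int e^{-a\xi}d\mu$. By \eqref{Poh},
\[
 \int_0^\infty G^2\,d\xi=\int_0^\infty\xi G^2\,d\xi=m .
\]
We have $\pi(1+\xi)G=\widehat{Q^3}$, and $\widehat{Q^3}$ is even and $C^1$. So $G'(0^+)=-G(0)$, which means $\int a\,d\mu=\int d\mu$. By Plancherel's formula and the Cauchy--Schwarz inequality,
\[
 \int d\mu=\frac1\pi\int Q^3=\frac32\int_0^\infty\!\!\int_0^\infty G(\xi)G(\xi')G(\xi+\xi')\,d\xi\,d\xi'\le\frac32m^{3/2}<1.074 .
\]

\textbf{Step 3: the lower bound on $a_0$.}
Under the substitution $a=a_0-\log\cos\theta$, the measure $\mu_0$ becomes $\frac2\pi d\theta$ on $(0,\frac\pi2)$. So $\mu\ge\mu_0$ and \eqref{Wat} give $(1+\frac\pi2\xi)G^2\ge e^{-2a_0\xi}$. Integrating, we get $\frac1{2a_0}\le\frac45(1+\frac\pi2)$. Hence $a_0\ge0.243$.

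\textbf{Step 4: the upper bound on $a_0$.}
Let $\tau=\int d\nu$. Integrating the second formula in \eqref{rep} gives $m=1-\tau$. Multiplying it by $y^2$ and letting $y\to\infty$ gives $\int a\,d\nu=a_0$. By the Cauchy--Schwarz inequality,
\[
 I\coloneqq\int\frac{d\nu}{a+a_0}\ge\frac{\tau^2}{a_0(1+\tau)} .
\]
Now square the same formula and integrate. By \eqref{Poh} and \eqref{P},
\[
 2(1-\tau)=\frac1{2a_0}-2I+\iint\frac{d\nu(a)\,d\nu(a')}{a+a'}
 \le\frac1{2a_0}-(2-\tau)I
 \le\frac{(1-\tau)(1+2\tau-2\tau^2)}{2a_0(1+\tau)} .
\]
Thus $4a_0\le6-2(1+\tau)-\frac3{1+\tau}\le6-2\sqrt6$, and $a_0\le0.276$.
\end{proof}

\section{Comparison with the model measure}\label{sec:comp}
We keep the variables $a,\ell,r$ of Section~\ref{sec:coer}. The distribution function of $\mu_0$ is
\[
 F_0=\frac2\pi\arctan\sqrt{e^x-1},\qquad x=2(a-a_0)=\frac{\beta r}{1-r},\qquad\beta=4a_0\in[0.97,1.11].
\]

\begin{lemma}\label{lem:band}
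We have $|F_0-F_*|\le0.035$ for $r\ge0.02$, and $|F_0-F_*|\le0.1$ for $r\le0.02$.
\end{lemma}

\begin{proof}
Let $\Delta(r)=F_0-r$. This function increases with $\beta$, and
\[
 \frac{d\Delta}{dr}=\frac{(x+\beta)^2}{\pi\beta\sqrt{e^x-1}}-1 .
\]
Its second derivative has the sign of $4(1-e^{-x})-x-\beta$. This expression is concave in $x$. It is negative at $x=0.4$ and $x=3$, and positive at $x=0.6$ and $x=2.5$. So $\Delta$ is concave on $[0,r_1]$, convex on $[r_1,r_2]$ and concave on $[r_2,1)$, where $0.26<r_1<0.39$ and $0.69<r_2<0.76$. We use the following values, correct to within $10^{-4}$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|cc|ccc}
 \beta&1.11&1.11&0.97&0.97&0.97\\
 r&1/6&0.8&0.02&0.5&0.9\\\hline
 \Delta&0.1278&0.1307&0.0694&0.0777&0.0919\\
 d\Delta/dr&0.0205&-0.0349&&-0.0350&
\end{array}
\]
For $\beta=1.11$, the two tangent lines give $\Delta\le0.135$ on the concave pieces. The same bound follows on the convex piece from its endpoints.

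For $\beta=0.97$, the tangent line at $0.5$ gives $\Delta\ge0.065$ on $[r_1,r_2]$. By concavity this bound extends to $[0.02,0.9]$, and $\Delta\ge0$ on $[0,0.02]$.

Since $F_0-F_*=\Delta-0.1$ for $r\le0.9$, the lemma holds in this range. For $r\ge0.9$ we have $0.99\le F_0\le1=F_*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Write $\mu=\mu_0+\mu_1$ and $\sigma=\int d\mu_1\le0.074$. We have $\int(a-a_0)\,d\mu_0=-\frac2\pi\int_0^{\pi/2}\log\cos\theta\,d\theta=\log2$. So \eqref{mu} gives
\begin{equation}\label{mom}
 \int(e^\ell-1)\,d\mu_1=\frac{(1-a_0)(1+\sigma)-\log2}{a_0}\le\frac{0.12}{0.243}<\frac12 .
\end{equation}

\textbf{Step 1: the contribution of $\mu_0$.}
The point $r=0.9$ corresponds to $\ell=\log19$, and $r\le0.02$ implies $\ell<0.041$. Also $1-F_0=\frac2\pi\arcsin e^{a_0-a}\le e^{a_0-a}$. By Lemma~\ref{lem:band},
\[
 \int_0^\infty|F_0-F_*|\,d\ell\le0.035\log19+0.065\cdot0.041+\frac{e^{-18a_0}}{19a_0}<0.11 .
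\]

\textbf{Step 2: the contribution of $\mu_1$.}
A unit mass at $\ell$ contributes $W(\ell)=\int_0^\infty|\mathbf 1_{[\ell,\infty)}-F_*|\,d\ell'$. With $t=e^\ell$, we have
\[
 W(0)=\bbE_*\ell=0.9\log19+\log0.19<1,\qquad W'=2F_*-1\le\frac65-\frac4{1+t}.
\]
Thus $W\le1+\psi(t)$, where $\psi(t)=4\log\frac{1+t}2-\frac{14}5\log t$.

We claim that $\psi(t)\le(t-1)/17$ for $t\ge1$. The $\ell$-derivative of the difference is $\frac65-\frac4{1+t}-\frac t{17}$. It is concave in $t$, negative at $t=1$ and $t=17$, and positive at $t=16$. So the difference is largest either at $t=1$, where it vanishes, or in $[16,17]$, where $\psi\le\psi(17)<0.86<\frac{15}{17}$. This proves the claim. By \eqref{mom}, $\int W\,d\mu_1\le\sigma+0.03$. Therefore
\[
 \int_0^\infty|F-F_*|\,d\ell\le\frac{0.11+\sigma+0.03}{1+\sigma}\le\frac{0.214}{1.074}<\frac15 .
\]

\textbf{Step 3: the cubic moment.}
On $[0,1]$, the polynomial $\chi=4r-r^2-2r^3$ takes values in $[0,1.63]$ and has total variation less than $2.26$. Its variation on $[0,0.02]$ is less than $0.08$. Also $\bbE_*\chi=4m_1-m_2-2m_3<1.05$. Integrating by parts and using Lemma~\ref{lem:band}, we obtain
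\[
 \int\chi\,d\mu_0\le1.05+0.035\cdot2.26+0.065\cdot0.08<1.14 .
\]
Hence $0\le\bbE\chi\le(1.14+1.63\sigma)/(1+\sigma)<\frac65$.
\end{proof}

This completes the proof of Theorem~\ref{thm:H}, and with it the proof of Theorem~\ref{thm:main}.

\end{document}
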